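# Localization, driving and mixing in the disordered exclusion process with dimer deposition and evaporation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how quenched disorder and asymmetric driving control relaxation in the exclusion process with dimer deposition and evaporation, for random rates obeying the free-fermion condition. Each disorder moment of the decimated couplings has its own ballistic region in the frequency plane. The left edges of these regions, capped by a rare-region threshold, give the spectral gap, the decay rates of all moments of the density response, and the mixing time, at which there is cutoff. The gap and the mixing time change phase at different drives, which we compute for weak disorder.

## I. Introduction

In one dimension, quenched disorder confines excitations while an external drive transports them. For a single particle this is the subject of the theory of Hatano and Nelson [1], whose eigenvalue curves were established by Goldsheid and Khoruzhenko [2]. For a lattice gas one also wants to know what the competition does to observables and to the time needed to reach the steady state.

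Harris and Stinchcombe [3] raised this question for the exclusion process with dimer deposition and evaporation. Their numerical decimation revealed a ballistic region of complex frequencies, which disorder shrinks in favour of a localized region. They inferred consequences for the particles heuristically, leaving the exact translation and the dynamics open. Later studies of such chains address finite-size gaps and dynamic exponents [4]. Equilibrium relaxation of the reversible random Ising chain is treated rigorously in [5].

Here we carry out that translation for the dynamics. From the $r$-th moment of the decimated couplings we define a frequency $\lambda_r$. Under hypotheses stated in Sec. V, we prove that

$$
\text{gap}\to2\lambda_0,\qquad \mathbb E\,\Delta(t)^r=e^{-2r\lambda_{2r}t+o(t)},\qquad t_{\rm mix}\sim\frac{\log L}{2\lambda_2}.
$$

Here $\Delta(t)$ measures how much the local density remembers the initial state, and $L$ is the length of the ring. The typical localization length, which is the quantity measured in [3], corresponds to $r=0$. The mean relaxation and the mixing time are instead governed by $r=2$.

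Two lines of rigorous work are closest. For a walk with constant drift in a random potential, a model going back to Greven and den Hollander [6], Drewitz [7] found moment exponents of the same form as $\lambda_r$. His proof uses positive path weights. Our amplitudes have random signs, and the density involves a determinant of two of them, so cancellations must be controlled. Cutoff is known for Ising chains and noisy voter models with uniform noise [8–10]. We borrow the reduction to small independent groups from [9,10], but our noise is random and can be arbitrarily weak. To our knowledge, neither the density exponents nor the mixing time were known for the driven disordered process.

Section II defines the model and its spin representation, and Sec. III reduces the observables to one matrix. Section IV develops the scaling and locates the transitions. Section V states and proves the main theorem, and Sec. VI discusses its limits. The weak-disorder calculation is in the Appendix.

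## II. Model and mappings

Site $l$ has occupation $n_l\in\{0,1\}$, and bond $l$ joins sites $l$ and $l+1$. On this bond a particle hops right or left at rate $p_l$ or $q_l$, and a pair is deposited or evaporated at rate $\varepsilon_l$ or $\varepsilon'_l$. The quadruples of rates are i.i.d. and satisfy

$$
p_l+q_l=\varepsilon_l+\varepsilon'_l=:\gamma_l\le1. \tag{1}
$$

We write $\langle\cdot\rangle$ for averages over histories and $\mathbb E,\mathbb P$ for the disorder. Put $\|Y\|_r=(\mathbb E|Y|^r)^{1/r}$ and $\|Y\|_0=\exp\mathbb E\log|Y|$. Positive constants $c,C$ may change from line to line.

The *standard ensemble* has $p,q=\frac12\pm d$ with $0\le d\le\frac12$, and $\varepsilon_l,\varepsilon'_l=\frac12\pm x_l$ with any law of $x_l$ on $(0,\frac12]$. It contains all the numerical examples of [3].

We use three measures of relaxation.

* On $\mathbb Z$, $\Delta_l(t)$ is the largest difference between the values of $\langle n_l(t)\rangle$ for two initial configurations. It is nonincreasing in $t$ by the Markov property.
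* On a ring of $L$ sites, fix the parity of the particle number. The *gap* is the second smallest real part of an eigenvalue of minus the generator, counted with multiplicity.
* The ring has *cutoff at* $T_L$ if, for each $\eta\in(0,1)$, the worst-case total variation distance from stationarity tends to $1$ at time $(1-\eta)T_L$ and to $0$ at time $(1+\eta)T_L$, in $\mathbb P$-probability.

As usual [11], place spins $s_l=\pm1$ on the bonds, with $s_{l-1}s_l=1-2n_l$. On the ring the spins are periodic or antiperiodic according to the parity. Set

$$
\alpha_l=p_l-\varepsilon_l,\qquad \beta_l=q_l-\varepsilon_l,\qquad \kappa_l=\gamma_l-|\alpha_l|-|\beta_l|=2\min(p_l,q_l,\varepsilon_l,\varepsilon_l').
$$

By (1), spin $l$ flips at rate $\frac12(\gamma_l-\alpha_ls_{l-1}s_l-\beta_ls_ls_{l+1})$. Equivalently, it is replaced by $\operatorname{sgn}(\alpha_l)s_{l-1}$ at rate $|\alpha_l|$, by $\operatorname{sgn}(\beta_l)s_{l+1}$ at rate $|\beta_l|$, and by a fair coin at rate $\kappa_l$.

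Tracing a spin backwards in time gives a *walker* that steps left, steps right or dies at these three rates. Walkers are independent until they meet, and then coalesce. Let $v_j(t)$ be the probability that the walker from $j$ survives for time $t$. Since its total rate is at most one,

$$
\Pr(\text{at least }R\text{ steps in time }t)\le e^{2t-R}. \tag{2}
$$

## III. Equations of motion

Define

$$
(Mf)_l=\gamma_lf_l-\alpha_lf_{l-1}-\beta_lf_{l+1},\qquad P_t=e^{-tM},\qquad u_j(t)=\sum_k|P_t(j,k)|.
$$

Then $\langle s(t)\rangle=P_ts(0)$ and $u_j\le v_j\le1$. The same matrix is contained in the coupled fermion equations of [3]. Substitution there shows that $U_j=c_j-c_j^\dagger+c_{j+1}+c^\dagger_{j+1}$ obeys $\dot U=M^{\mathsf T}U$.

The particles are described by the minors

$$
W_t(j,k;a,b)=P_t(j,a)P_t(k,b)-P_t(j,b)P_t(k,a).
$$

The following lemma uses the known Pfaffian structure of these processes [12].

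**Lemma 1.** *On $\mathbb Z$ the following hold.*

*(a) $\max_{a,b}|W_t(l-1,l;a,b)|\le\Delta_l(t)\le u_{l-1}(t)u_l(t)$.*

*(b) Let $\mu$ and $\nu$ be the laws at time $t$ started from fixed spins and from independent fair spins. If $|A|\le K$, their marginals on $A$ satisfy $|\mu_A-\nu_A|\le C_K\sum_{j\in A}u_j(t)$ pointwise.*

*Proof.* For $j_1<\dots<j_m$, the correlation $\langle s_{j_1}\cdots s_{j_m}\rangle$ evolves by $-M$ acting on each index. When two neighbouring indices coincide, it reduces to the correlation of order $m-2$. These equations have a unique bounded solution.

For $m=2$, the difference of two solutions vanishes on the diagonal. Its antisymmetric extension therefore evolves freely, which gives

$$
\langle s_js_k\rangle_t=\text{const}+\sum_{a<b}W_t(j,k;a,b)\langle s_as_b\rangle_0\qquad(j<k), \tag{3}
$$

with a constant independent of the initial state. A nonconstant Fourier coefficient of a function of spins is at most half its oscillation. This gives the lower bound in (a), and summing $|W_t|$ gives the upper bound.

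For even $m$, the Pfaffian with entries $\langle s_{j_a}s_{j_b}\rangle$, $a<b$, solves the same equations. It reduces to the smaller Pfaffian when $j_a=j_{a+1}$, and it is correct at $t=0$ for both initial laws. By induction it equals the correlation. For odd $m$, append a frozen spin $s_\infty=1$. By (3), each entry differs between $\mu$ and $\nu$ by at most $\max_{j\in A}u_j$. Fourier inversion gives (b). ∎

## IV. Scaling

### A. Procedure

For an interval $I$ let $D_I(z)=\det(M_I-z)$, and put $D_N=D_{[1,N]}$. Decimating $1,\dots,N$ from $Mf=zf$ multiplies the two remaining couplings by factors of modulus

$$
b_N^+(z)=\left|\frac{\beta_1\cdots\beta_N}{D_N(z)}\right|,\qquad b_N^-(z)=\left|\frac{\alpha_1\cdots\alpha_N}{D_N(z)}\right|.
$$

Put $g_l=\beta_l\alpha_{l+1}$, and call the link $(l,l+1)$ *frustrated* if $g_l<0$. Let $J$ be the complex symmetric matrix with diagonal $\gamma_l$ and off-diagonal entries $-\sqrt{g_l}$. Then $D_I=\det(J_I-z)$. Define the *rare-region edge*

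$$
\Lambda=\inf\,\min\operatorname{spec}(\operatorname{Re}J_I),
$$

where the infimum is over all finite sequences of rates from the support.

Let $\eta=\Lambda-\operatorname{Re}z>0$ and $f=(J_I-z)^{-1}e_j$. Then $\operatorname{Re}f_j\ge\eta|f|^2$ and $\|J_I\|\le3$, so

$$
\eta/(3+|z|)^2\le|f_j|\le1/\eta. \tag{4}
$$

By Cramer's rule, $f_j$ is the product of the determinants to the left and right of $j$, divided by $D_I$. Applying this at an interior point and at an endpoint gives, for adjacent intervals,

$$
|D_{I\cup I'}|\asymp|D_I|\,|D_{I'}|. \tag{5}
$$

The constants are nonrandom and locally uniform in the half-plane $\operatorname{Re}z<\Lambda$.

By independence, $\log\|b_N^\pm\|_r$ is additive in $N$ up to a bounded error. Hence the generalized Lyapunov exponents

$$
\phi_r^\pm(z)=\lim_{N\to\infty}N^{-1}\log\|b_N^\pm(z)\|_r,\qquad \phi_r=\max(\phi_r^+,\phi_r^-),
$$

exist for all $r\ge0$. The zeros of $D_N$ satisfy $\operatorname{Re}z\ge\Lambda$ and $|z|\le2$. In particular,

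$$
|\partial_z\log D_N|\le N/\eta. \tag{6}
$$

Each $\phi_r^\pm$ is thus locally Lipschitz or identically $-\infty$, and tends to $-\infty$ as $|z|\to\infty$.

The set $\{\phi_r\ge0\}$ is the ballistic region of the $r$-th moment. We define

$$
\lambda_r=\min\big(\{\Lambda\}\cup\{\operatorname{Re}z:\ \operatorname{Re}z<\Lambda,\ \phi_r(z)\ge0\}\big). \tag{7}
$$

This is nonincreasing in $r$. We call the $r$-th moment *ballistic* if $\lambda_r<\Lambda$ and *localized* if $\lambda_r=\Lambda$.

### B. Pure model

Without disorder, $D_N$ grows like the $N$-th power of the larger root of $\zeta^2-(\gamma-z)\zeta+\alpha\beta$. Every ballistic region is then bounded by the ellipse $z=\gamma-\alpha e^{-ik}-\beta e^{ik}$, which is the known spectrum [13]. Thus $\lambda_r=2\min(\varepsilon,\varepsilon')$ for all $r$.

### C. Disordered model

In the standard ensemble let $X=\operatorname{ess\,sup}x$ and $\varrho=\sqrt{(X^2-d^2)_+}$. We have $g_l=(x_l+d)(x_{l+1}-d)\le\varrho^2$. This bound and long runs of $x=X$ give

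$$
\Lambda=1-2\varrho.
$$

Also $|\alpha_l|\le|\beta_l|$, so $\phi_r=\phi_r^+$.

**Proposition 2.** *Consider the standard ensemble.*

*(a) If $\|x+d\|_r<\varrho$, the $r$-th moment is localized.*

*(b) Let $d>0$ and $\tilde x=\mathbb E[x/(x+d)]/\mathbb E[1/(x+d)]$. If $\tilde x>\varrho$, every moment is ballistic.*

*Proof.* We use $D_N=(1-z)D_{N-1}-g_{N-1}D_{N-2}$.

(a) For $\operatorname{Re}z<\Lambda$, induction gives $\operatorname{Re}(D_N/D_{N-1})\ge2\varrho-\varrho^2/\varrho=\varrho$. Hence $\phi_r\le\log(\|x+d\|_r/\varrho)<0$.

(b) Take real $z\in(1-2\tilde x,\Lambda)$, so that $D_N>0$. The means $y_N=\mathbb E[1/b_N^+]$ obey $y_N=Ay_{N-1}-By_{N-2}$, where

$$
A=(1-z)\,\mathbb E\frac1{x+d},\qquad B=\mathbb E\frac{x-d}{x+d}.
$$

Since $|B|<1$ and $0<A<1+B$, they decay exponentially. Jensen's inequality gives $\phi_0(z)>0$. ∎

In the non-biased case, any disorder therefore localizes every moment. In the biased case the transition can be located precisely when the disorder is weak.

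**Proposition 3.** *Fix $X$ and $r\ge0$. Let $x_l=X-wy_l$, where $y_l$ has a fixed bounded law with essential infimum $0$, mean $\bar y>0$ and variance $\sigma^2$. Put*

$$
d_r=\sqrt{2X\bar y\,w}-\frac{(r+1)\sigma^2}{4\bar y}\,w. \tag{8}
$$

*For small $w$, the $r$-th moment is localized if $d<d_r-Cw^{5/4}$ and ballistic if $d>d_r+Cw^{5/4}$.*

The proof is in the Appendix.

## V. Disorder effects in the stochastic system

We use two hypotheses.

**(A)** There is a set $S$ of rates, of positive probability, such that conditioning the law on $S$ removes all frustrated links and leaves $\Lambda$ unchanged.

**(B)** All four rates are almost surely positive. For some $c_0>0$, either $\kappa\ge c_0$ almost surely or $\gamma-2|\alpha|\ge c_0$ almost surely.

**Theorem 4.** *Let the rates be i.i.d. and satisfy (1).*

*(i) Let $r>0$, and suppose that $\lambda_{2r}<\Lambda$ or that (A) holds. Then*

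$$
\lim_{t\to\infty}\frac1t\log\|\Delta_0(t)\|_r=-2\lambda_{2r},\qquad \lim_{t\to\infty}\frac1t\log\|u_0(t)\|_{2r}=-\lambda_{2r}.
$$

*(ii) Suppose that $\lambda_2<\Lambda$ or that (A) holds, and assume (B). Then $\lambda_2>0$, and each parity sector has cutoff at $(\log L)/(2\lambda_2)$.*

*(iii) Almost surely $\liminf_{L\to\infty}\mathrm{gap}\ge2\lambda_0$. The gap converges to $2\lambda_0$ if $\lambda_0<\Lambda$ or if no link is frustrated.*

Part (i) covers the whole standard ensemble. If $X>d$, take $S=\{x>d\}$. If $X\le d$, Proposition 2(b) applies. Part (ii) covers every biased standard ensemble with positive rates, since $|\alpha|\le\max(d,\frac12-d)<\frac12$. Hypothesis (A) also holds for every unfrustrated law, even with all four rates random.

Combining the theorem with (8), for $X<\frac12$, gives a range of drives of width $\sigma^2w/(2\bar y)+O(w^{5/4})$ in which $\lambda_2<\lambda_0=\Lambda$. There the gap has its localized value, while mixing is ballistic and strictly slower than $(\log L)/\mathrm{gap}$.

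For the distribution used in [3] the answers are explicit.

**Corollary 5.** *In the standard ensemble, let $\varepsilon_l$ be uniform on $[0.6,1]$. There is cutoff at*

$$
\frac{(\log L)^3}{27\pi^2(\log\log L)^2}\quad\text{if }p=\tfrac12,\qquad\qquad \frac{\log L}{2(\sqrt p-\sqrt q)^2}\quad\text{if }\tfrac12<p\le0.65.
$$

At $p=0.55$ this is about $99.7\log L$. The pure model with the same mean rates mixes at $1.25\log L$.

### A. Relaxation of the density

Put $h_N(t)=P_t(0,N)$ and $H_N(\lambda)=\sup_{t\ge0}e^{\lambda t}|h_N(t)|$ for $N\ge0$. Negative $N$ is treated by reflection, which exchanges $\phi^+$ and $\phi^-$.

**Lemma 6.** *For $\lambda<\Lambda$ and $r>0$,*

$$
\lim_{N\to\infty}N^{-1}\log\|H_N(\lambda)\|_r=\Phi_r(\lambda):=\max_{y\in\mathbb R}\phi_r^+(\lambda+iy).
$$

*Proof.* For $I\supset[0,N]$ and $\operatorname{Re}z<\Lambda$, Cramer's rule and (5) give

$$
|(M_I-z)^{-1}(0,N)|\asymp|\beta_0\cdots\beta_{N-1}/D_{[0,N-1]}(z)|.
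$$

The right side has the law of $b_N^+(z)$. As $I\uparrow\mathbb Z$, the resolvent entries converge for $|z|>2$ by the Neumann series. By Vitali's theorem, the limit $G_N$ extends analytically to $\operatorname{Re}z<\Lambda$ and obeys the same estimate.

Express $h_N(t)$ as a Cauchy integral of $e^{-zt}G_N(z)$ around $\{|z|\le B,\ \operatorname{Re}z\ge\lambda\}$. On the arc, $|G_N|\le(2/B)^N$. By (6), the maximum of $|G_N|$ on the vertical side is at most a constant times its maximum over $O(N)$ fixed points. Taking $B$ large gives the upper bound.

Conversely, $G_N(z)=\int_0^\infty e^{zt}h_N(t)\,dt$ for $\operatorname{Re}z<\lambda$, so $|G_N(z)|\le H_N(\lambda)/(\lambda-\operatorname{Re}z)$. Continuity of $\phi_r^+$ gives the lower bound. ∎

*Proof of Theorem 4(i).* For $\lambda<\lambda_{2r}$, Lemma 6 shows that $\|H_N(\lambda)\|_{2r}$ decays exponentially in $|N|$. Summing over $N$ gives $\|u_0(t)\|_{2r}\le Ce^{-\lambda t}$. Lemma 1(a) gives $\|\Delta_0\|_r\le\|u_0\|_{2r}^2$. Both limits therefore follow from

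$$
\liminf_{t\to\infty}t^{-1}\log\|\Delta_0(t)\|_r\ge-2\lambda_{2r}. \tag{9}
$$

*Ballistic case.* The idea is that $e^{\lambda t}|h_N(t)|$ has a peak in time, and its curvature at the peak forces a two-fermion minor to be large.

After a reflection, $\Phi=\Phi_{2r}$ satisfies $\Phi(\lambda_{2r})\ge0$. By Lemma 6 and Hölder's inequality, $\Phi$ is nondecreasing and convex. It tends to $-\infty$ as $\lambda\to-\infty$. Choose a point of differentiability $\lambda\in(\lambda_{2r},\Lambda)$. Then $\Phi(\lambda)\ge0$ and $\tau=\Phi'(\lambda)>0$.

Fix $0<\delta<\tau$. Let $f(t)=e^{\lambda t}h_N(t)$ and $\mathcal I=[(\tau-\delta)N,(\tau+\delta)N]$. Let $H^{\rm out}$ be the supremum of $|f|$ outside the interior of $\mathcal I$. For small $\theta>0$,

$$
H^{\rm out}\le H_N(\lambda+\theta)e^{-\theta(\tau+\delta)N}+H_N(\lambda-\theta)e^{\theta(\tau-\delta)N}.
$$

By differentiability, $\|H^{\rm out}\|_{2r}$ is exponentially smaller than $\|H_N(\lambda)\|_{2r}$.

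Let $t_*$ maximize $|f(t)|\exp[(t-\tau N)^2/(\delta N)^2]$ on $\mathcal I$. Then $\sup_{\mathcal I}|f|\le e|f(t_*)|$. Unless $f$ vanishes on $\mathcal I$, either $t_*$ is an endpoint or $(\log|f|)''(t_*)\le-2/(\delta N)^2$. In every case

$$
H_N(\lambda)^2\le e^2(H^{\rm out})^2+\tfrac12e^2(\delta N)^2\sup_{\mathcal I}e^{2\lambda t}\,|h_Nh_N''-(h_N')^2|. \tag{10}
$$

Because $M$ commutes with $P_t$,

$$
h_Nh_N''-(h_N')^2=\det\begin{pmatrix}P_t(0,N)&(P_tM)(0,N)\\(MP_t)(0,N)&(MP_tM)(0,N)\end{pmatrix}.
$$

This is a combination of the four minors $W_t(0,\pm1;N,N\pm1)$, with coefficients of modulus at most one. By Lemma 1(a), its modulus is at most $2(\Delta_0+\Delta_1)(t)$. Taking $r$-th moments in (10) and using monotonicity of $\Delta$ gives

$$
\|\Delta_0((\tau-\delta)N)\|_r\ge e^{-2\lambda\tau N-2|\lambda|\delta N-o(N)}.
$$

Monotonicity extends this to all large times. Letting $\delta\to0$ and then $\lambda\downarrow\lambda_{2r}$ proves (9).

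*Localized case.* Assume (A), and fix $\eta\in(0,1)$ and $0<\delta<\eta^2/16$. There is a finite block of rates, from the support of the law conditioned on $S$, whose lowest eigenvalue is below $\Lambda+\delta$. Passing to a sub-block, we may assume all its $g_l$ are positive.

Consider the event that all rates in $I=[-\lceil\eta t\rceil,\lceil\eta t\rceil]$ lie in $S$, and that two close copies of this block meet at the link $(0,1)$. Its probability is at least $ce^{-C\eta t}$, where $C$ depends only on $\mathbb P(S)$.

On this event $J_I$ is real symmetric with nonpositive off-diagonal entries. The principal $\{0,1\}$ minor of $e^{-tJ_I}$ is thus a sum of nonnegative weights over pairs of nonintersecting paths [14]. Keep only the pairs in which each path stays in its own block. The ground state of a block has no zero component, so the minor is at least $ce^{-2(\Lambda+\delta)t}$.

It remains to compare $J_I$ with $J$. Conjugating $J_I$ by $e^{\pm\theta l}$, $0<\theta\le1$, lowers its Hermitian part by at most $2\theta^2$. This gives the usual Combes–Thomas-type bound

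$$
|e^{-sJ_I}(j,k)|\le e^{-\Lambda s+2\theta^2s-\theta|j-k|}.
$$

Take $\theta=\eta/4$ and use $\|e^{-sJ}\|\le e^{-\Lambda s}$ in Duhamel's formula. The entries of $e^{-tJ}$ and $e^{-tJ_I}$ indexed by $\{0,1\}$ then differ by at most $Cte^{-(\Lambda+\eta^2/8)t}$. Their minors differ by $o(e^{-2(\Lambda+\delta)t})$.

The minor of $e^{-tJ}$ equals $W_t(0,1;0,1)$, since both are the same function of the $\gamma_l$ and $g_l$. Hence $\|\Delta_1(t)\|_r\ge ce^{-2(\Lambda+\delta)t-C\eta t/r}$ for large $t$. Letting $\eta\to0$ proves (9). ∎

### B. Mixing time

**Lemma 7.** *Suppose that $\kappa>0$ and $\kappa+|\beta|\ge c_0>0$ almost surely, and let $T=T_L\le(\log L)^4$. Suppose that for each $\eta\in(0,1)$ there are $a>0$ and an integer $r\ge1$ such that, for large $L$,*

$$
L\,\mathbb Eu_0((1-\eta)T)^2\ge L^a,\qquad L\,\mathbb Eu_0((1+\eta)T)^2\le L^{-a},\qquad \mathbb Ev_0(\eta T)^r\le L^{-3}. \tag{11}
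$$

*Then each parity sector has cutoff at $T$.*

*Proof.* Let $R=\lceil(\log L)^5\rceil$. By (2), the probability that some walker travels distance $R$ in time $O(T)$ is smaller than every power of $1/L$. We omit errors of this size.

Local quantities on the ring can then be computed on $\mathbb Z$, with an antiperiodic seam removed by a local change of signs. For a product initial law, groups of spins more than $2R$ apart are jointly independent. By (11) and Markov's inequality, with $\mathbb P$-probability tending to one,

$$
\max_jv_j(\eta T)\le L^{-1/r}. \tag{12}
$$

*Lower bound.* Let $t=(1-\eta)T$ and $Y_j=\sum_kP_t(j,k)^2$. Then $u_j^2/(CR)\le Y_j\le1$, and $Y_j$ depends only on the rates within distance $R$ of $j$. The sum $\sum_jY_j$ has mean at least $L^a/(CR)$ and variance at most $CR$ times its mean. It therefore exceeds $L^{a/2}$ with probability tending to one.

This sum is the average of $|P_ts|^2$ over all spin configurations $s$. So some initial state has a mean profile $m=P_ts$ with $|m|^2\ge L^{a/2}$.

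The statistic $F=\sum_jm_js_j$ has mean $|m|^2$ at time $t$ and mean zero at stationarity. At time $t$ its variance is at most $CR|m|^2$. At stationarity, the covariance of two spins is bounded in modulus by the probability that their walkers ever meet. Iterating (12) $3r$ times shows that this is $O(L^{-3})$ beyond distance $2R$, so the same variance bound holds.

By Chebyshev's inequality, the event $|F|>|m|^2/2$ separates the two laws. It is invariant under a global spin flip, so it is an event for the particles.

*Upper bound.* Let $t=(1+\eta)T$, and take $\mu,\nu$ as in Lemma 1(b). Run both for a further time $\eta T$ and reveal all updates in that period. Let $\mathcal S$ be the set of positions at time $t$ of the surviving backward walkers. The final state depends on the state at time $t$ only through the spins in $\mathcal S$. The final distance is therefore at most the average of $\|\mu_{\mathcal S}-\nu_{\mathcal S}\|_{\rm TV}$.

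Split $\mathcal S$ into groups by joining points within distance $2R$. A group of more than $K=2r$ points requires $K$ walkers, from an arc of length $2(K+1)R$, to survive without meeting. By (12), this has probability at most $L(CRL^{-1/r})^K\to0$. We may thus assume that every group $A$ has at most $K$ points.

Next we bound $\nu_A$ from below. Given $\delta>0$, choose $\kappa_0\in(0,c_0/2)$ with $\mathbb P(\kappa<\kappa_0)\le e^{-2/\delta}$. With probability tending to one, every run of $\lceil\delta\log L\rceil$ bonds contains one with $\kappa\ge\kappa_0$.

Start walkers from $A$ at time $t$. Require the rightmost to step right until it reaches such a bond, and to die there, before any other moves. Require the same of the others in turn. Each step has probability at least $c_0/(2K)$, and each death at least $\kappa_0/K$. On this event no two walkers meet, even if time runs out first, so under $\nu$ the spins in $A$ are independent and fair. For small enough $\delta$, it follows that $\nu_A\ge L^{-a/4}$ pointwise.

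By Lemma 1(b), the squared Hellinger distance on $A$ is at most

$$
\sum\frac{(\mu_A-\nu_A)^2}{\nu_A}\le CL^{a/4}\sum_{j\in A}u_j(t)^2.
$$

Squared Hellinger distance is subadditive over independent groups and dominates squared total variation. By (11), $\sum_ju_j(t)^2\le L^{-a/2}$ with probability tending to one. The distance at time $(1+2\eta)T$ thus tends to zero uniformly in the initial state. Averaging the initial state over the stationary law and using the triangle inequality completes the proof. ∎

*Proof of Theorem 4(ii).* Hypothesis (B) gives $\kappa+|\beta|=\gamma-|\alpha|\ge c_0$. We claim that $\mathbb Ev_0(t)^r$ decays exponentially, at a rate tending to infinity with $r$. This is clear if $\kappa\ge c_0$.

Otherwise, for small $\theta>0$ the walker's generator multiplies $e^{-\theta l}$ by

$$
-\gamma+|\alpha|e^\theta+|\beta|e^{-\theta}\le-\theta(\gamma-2|\alpha|)+C\theta^2\le-c_0\theta/2.
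$$

Survival with displacement at most $c_0t/4$ therefore has probability at most $e^{-ct}$. A larger displacement requires surviving a first visit to each intervening bond. Hence

$$
v_0(t)\le e^{-ct}+\prod_{0\le l\le c_0t/4}(1-\kappa_l).
$$

The claim follows, because $\mathbb E(1-\kappa)^r$ is less than one and tends to zero as $r\to\infty$.

Since $u_0\le v_0$, part (i) now gives $\lambda_2>0$. Part (i) and the claim give (11) for $T=(\log L)/(2\lambda_2)$. ∎

*Proof of Corollary 5.* Here $X=\frac12$ and $\Lambda=(\sqrt p-\sqrt q)^2$. For $0<d\le0.15$,

$$
\|x+d\|_2^2=(0.3+d)^2+\tfrac1{75}<\tfrac14-d^2.
$$

So Proposition 2(a) and Theorem 4(ii) apply.

For $d=0$ we have $u_0=v_0$. Put $V_l=1/x_l-2\ge0$. Let $A_s$ be the integral of $V$ up to time $s$ along a walk with unit rate in each direction, and let $F(s)$ be the walk average of $e^{-A_s}$. Our walker is this walk, killed at rate $V$, with physical time $2s+A_s$. Thus, for $\delta\in(0,1)$,

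$$
F(t/2)\le v_0(t)\le F((1-\delta)t/2)+e^{-\delta t}.
$$

We have $\log\mathbb Ee^{-sV}\sim-\log s$. For such a potential, Theorem 1.2 of Biskup and König [15] states that for every $r>0$,

$$
\log\mathbb EF(s)^r\sim-\chi\,\frac{rs}{a(rs)^2},\qquad a(s)=\Big(\frac{3s}{2\log s}\Big)^{1/3},\qquad \chi=\min_{\ell>0}\Big(\frac{\pi^2}{\ell^2}+\ell\Big).
$$

It follows that $\log\mathbb Ev_0(t)^r\sim-(\frac32\pi^2rt\log^2t)^{1/3}$. For the stated $T$ and any fixed $b>0$, this reads $\mathbb Ev_0(bT)^r=L^{-(rb/2)^{1/3}+o(1)}$. Hence (11) holds. Also $\kappa+|\beta|=1-x\ge\frac12$, so Lemma 7 applies. ∎

### C. Spectral gap

This part combines the free-fermion spectrum with the potential-theoretic method of [2].

*Proof of Theorem 4(iii).* Particle observables are the even functions of the spins. On monomials the generator is triangular in the degree. Its diagonal blocks are the actions of $-M$ on the even exterior powers, with the boundary sign opposite to that of the spins. The eigenvalues of $M$ have nonnegative real part, so the gap is the sum of the two smallest real parts.

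On the ring,

$$
\det(M-z)=Q_L(z)\mp\Big(\prod\alpha_l+\prod\beta_l\Big),\qquad Q_L=D_L-\beta_L\alpha_1D_{[2,L-1]}.
$$

The polynomial $Q_L$ is the characteristic determinant of the ring version of $J$ with phases $e^{\pm i\pi/2L}$ on its links. That matrix has Hermitian part at least $\Lambda-O(1/L)$. The argument for (4) then gives $|Q_L|\asymp|D_{L-1}|$.

Let $\Omega=\{\operatorname{Re}z<\Lambda\}$. By (5), (6) and the law of large numbers, $L^{-1}\log|Q_L|$ almost surely converges locally uniformly on $\Omega$ to a nonconstant harmonic function $\psi$. Moreover,

$$
\phi_0=\max(\mathbb E\log|\alpha|,\mathbb E\log|\beta|)-\psi.
$$

If no link is frustrated, this convergence holds on the larger set $\Omega=\mathbb C\setminus[\Lambda,\infty)$. There $\psi$ is the logarithmic potential of the density of states of $J$, whose support begins at $\Lambda$ [16].

A compact set on which $\phi_0<0$ eventually contains no eigenvalue. This proves the lower bound.

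Now suppose $\phi_0(z_0)=0$ for some $z_0\in\Omega$. Boundedness of $(J_{[1,N]}-z)^{-1}(1,N)$ gives $\phi_0^++\phi_0^-\le0$. The maximum principle then excludes $\mathbb E\log|\alpha|=\mathbb E\log|\beta|$, so one of the two products dominates exponentially. Near $z_0$, a suitable branch of

$$
L^{-1}\log\Big[\pm Q_L\Big/\Big(\prod\alpha_l+\prod\beta_l\Big)\Big]
$$

converges to a nonconstant analytic function vanishing at $z_0$. By Hurwitz's theorem it takes both values $0$ and $2\pi i/L$ near $z_0$, which gives two eigenvalues there. This settles the case $\lambda_0<\Lambda$.

Finally, let $\lambda_0=\Lambda$ with no frustration, and take a small disc about $\Lambda$. If it contains a zero of $\phi_0$ in $\Omega$, it eventually contains two eigenvalues. Otherwise $\phi_0<0$ on the slit disc. The subharmonic functions $L^{-1}\log|\det(M-z)|$ then converge to $\psi$ off the slit, and hence in $L^1_{\rm loc}$ on the disc. Taking Laplacians shows that the disc contains a positive fraction of the eigenvalues. ∎

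## VI. Discussion

The competition observed in [3] is a transition in the relaxation of the particle system itself. In the localized phase the rates are set by rare regions, and depend on the disorder only through its support. In the ballistic phase they are set by transmission through long stretches of the chain. Different moments weight these stretches differently, so their transitions occur at different drives, as (8) shows.

Some cases are not settled here. For localized laws that violate (A), none of which lies in the standard ensemble, we obtain only the upper bounds in Theorem 4(i). For localized laws with frustration we prove only the lower bound on the gap. Our cutoff proof excludes rates that vanish exactly, such as $q=0$. Finally, the closed equations of Sec. III depend on (1), and it is open whether the transitions persist without that condition.

## Appendix: Weak-disorder scaling

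We prove Proposition 3. If $d\ge C_0\sqrt w$ with $C_0$ large, then $\varrho<\operatorname{ess\,inf}x\le\tilde x$, and Proposition 2(b) applies.

So let $d\le C_0\sqrt w$. No link is then frustrated, and the zeros of $D_N$ are real. Thus $\phi_r(z)\le\phi_r(\operatorname{Re}z)$, and $\phi_r$ increases along $(-\infty,\Lambda)$. It suffices to show, uniformly for $z=\Lambda-\varrho\eta$ with $0<\eta\le w^2$, that

$$
\phi_r(z)=(d-d_r)/X+O(w^{5/4}). \tag{13}
$$

Put

$$
a_l=\frac{x_l-d}{X-d},\qquad b_l=\frac{x_l+d}{X+d},\qquad \theta=\sqrt{\frac{X+d}{X-d}},
$$

and define $\ell_l$ by $(x_l+d)D_{l-1}/D_l=\theta e^{-\ell_l}$. The determinant recursion becomes

$$
b_le^{\ell_l}+a_le^{-\ell_{l-1}}=2+\eta,\qquad \ell_0=\infty.
$$

This map is increasing in $\ell_{l-1}$ and preserves nonnegativity. Comparison with the smallest possible $a,b$ shows that $0\le\ell_l\le C\sqrt w$ after a nonrandom number of steps.

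Write $\ell,\ell'$ for consecutive values, and set

$$
V=2-a-b=\frac{2Xwy}{\varrho^2},\qquad k=\sqrt{\mathbb EV},\qquad \xi=V-k^2,\qquad \delta=\ell-k,\qquad \zeta=\frac{\xi}{k+\ell}.
$$

The recursion reads

$$
e^{\ell'}-e^\ell=2-2\cosh\ell+(1-b)e^{\ell'}+(1-a)e^{-\ell}+\eta.
$$

Hence $\ell'-\ell=O(w)$. Since $a-b=O(w^{3/2})$, expanding gives

$$
\ell'-\ell=e^{-\ell}[\xi-\delta(k+\ell)]+O(w^2). \tag{14}
$$

Introduce $\Psi_\pm(\ell)=-\log(k+\ell)\pm w^{-3/4}(\ell-k)^2$ and $Z_\pm=-\ell+\Psi_\pm(\ell')-\Psi_\pm(\ell)$. Along the chain, the sum of $Z_\pm$ differs from $-\sum\ell_l$ by an amount bounded independently of $N$. Substituting (14) gives

$$
Z_\pm=-k+\tfrac12\zeta^2-e^{-\ell}(\zeta\mp2w^{-3/4}\delta\xi)\mp\Gamma+O(\sqrt w\,|\delta|+w^{5/4}),
$$

where $\Gamma=2e^{-\ell}w^{-3/4}(k+\ell)\delta^2\ge cw^{-1/4}\delta^2$.

Condition on the preceding rates, which fix $\ell$ and $\Gamma$. The third term is centred, is $O(\sqrt w)$, and has variance $\mathbb E\zeta^2+O(w^{5/4})$. Also $\mathbb E\zeta^2=\mathbb E\xi^2/(4k^2)+O(\sqrt w\,|\delta|)$. A second-order cumulant expansion gives the conditional norm

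$$
\log\|e^{Z_\pm}\|_r=-k+\frac{(r+1)\mathbb E\xi^2}{8k^2}\mp\Gamma+O(\sqrt w\,|\delta|+w^{5/4}).
$$

By Young's inequality, $C\sqrt w\,|\delta|\le\Gamma+C'w^{5/4}$. The upper sign therefore gives an upper bound independent of $\ell$, and the lower sign gives a lower bound. Iterating both along the chain yields

$$
\phi_r(z)=\log\theta-k+\frac{(r+1)\mathbb E\xi^2}{8k^2}+O(w^{5/4}).
$$

Up to errors $O(w^{3/2})$, we have $\log\theta=d/X$, $k=\sqrt{2X\bar yw}/X$ and $\mathbb E\xi^2/k^2=2\sigma^2w/(X\bar y)$. This is (13). ∎
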